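\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mdframed}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cc}{\mathsf{cc}}
\newcommand{\len}{\mathsf{len}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\parents}{\mathsf{parents}}
\newcommand{\Encode}{\mathsf{Encode}}
\newcommand{\Supply}{\mathsf{Supply}}
\newcommand{\eps}{\varepsilon}

\title{Approximating Cumulative Pebbling Cost is Hard:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cumulative pebbling cost $\cc(G)$ of a directed acyclic graph (DAG) $G$ is the least possible sum, over the rounds of a parallel black pebbling, of the number of pebbles in use. It is the standard measure of the strength of a data-independent memory-hard function. Blocki, Lee and Zhou proved that no constant factor approximation of $\cc(G)$ is possible under the Unique Games Conjecture, even for constant indegree. Their proof combines a modified long-code reduction, extreme depth-robust graphs and superconcentrators.

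We give a short proof of this theorem, for indegree $2$, that invokes no outside result. A gadget made of paths shows that $\cc$ captures, up to a factor of $6$, the length of a shortest schedule for a colored DAG. This length is multiplicative under a graph product, so any constant gap can be made as large as we like. Started from the PCP theorem, the same reduction gives \textsf{NP}-hardness for every constant factor, and rules out the factor $2^{\log^{1-\eps}N}$ on $N$-node graphs unless \textsf{NP} has quasi-polynomial time algorithms.
\end{abstract}

\section{Introduction}
The parallel black pebbling game models the memory used by a computation whose data dependencies form a DAG $G$. A pebble is a stored value. In one round we may discard any pebbles, and we may pebble any nodes whose parents were all pebbled in the round before. Alwen and Serbinenko~\cite{AS15} proposed charging one unit per pebble per round. The cheapest way to pebble the sinks then has cost $\cc(G)$, the \emph{cumulative pebbling cost}. This paper concerns the following question:
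\begin{quote}
\emph{What makes $\cc(G)$ hard to approximate, and how little machinery is needed to see it?}
\end{quote}

\paragraph*{Cumulative Pebbling Complexity in Cryptography.}
A data-independent memory-hard function is specified by a constant indegree DAG $G$ and a hash function. In the parallel random oracle model, $\cc(G)$ governs the amortized cost of evaluating it~\cite{AS15}, and hence the cost of guessing passwords that it protects. An approximation algorithm for $\cc$ would therefore let a designer certify a candidate graph automatically. Blocki and Zhou~\cite{BZ18} showed that exact computation is \textsf{NP}-hard and conjectured that approximation is hard too. Blocki, Lee and Zhou~\cite{BLZ20} confirmed this for all constant factors under the Unique Games Conjecture.

\subsection{Our Contributions}
We give a new and self-contained proof of the main theorem of~\cite{BLZ20}.

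\begin{theorem}
For every constant $c>1$, approximating $\cc(G)$ within a factor of $c$ is Unique Games hard, even on DAGs of indegree at most $2$. (See Theorem~\ref{thm:main}.)
\end{theorem}

The proof consists of four lemmas, each proved by direct counting. It uses only that Unique Games is a constraint satisfaction problem with \emph{some} constant gap. We can thus start from 3SAT instead, at the price of citing the PCP theorem.

\begin{corollary}\label{cor:np}
On $N$-node DAGs of indegree at most $2$, it is \textsf{NP}-hard to approximate $\cc(G)$ within any constant factor. Moreover, for every constant $0<\eps<1$, no polynomial time algorithm achieves the factor $2^{(\log N)^{1-\eps}}$ unless $\mathsf{NP}\subseteq\mathsf{DTIME}(2^{\mathrm{polylog}})$.
\end{corollary}

Blocki, Lee and Zhou also prove, as an intermediate step, that depth-robustness is hard to approximate at constant indegree. Our argument does not pass through that statement and does not reprove it.

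\subsection{Technical Ingredients}
The proof in~\cite{BLZ20} begins with Svensson's long-code reduction to DAG Vertex Deletion~\cite{Sve12}. It sparsifies that construction with extreme depth-robust graphs~\cite{ABP18}, redoes the soundness analysis, which rests on the ``It Ain't Over Till It's Over'' theorem, and reduces the indegree a second time. It then attaches a superconcentrator~\cite{Pip77}, and compares a lower bound from~\cite{BHKLXZ18} with a refinement of the attack of Alwen and Blocki~\cite{AB16}. None of these steps is needed here. The difficulty in our graphs is to decide in which order to run some shared, expensive computations.

\subsubsection{Technical Ingredient 1: Schedules of Colored DAGs}
Let each node of a DAG $D$ have a color. In one step we pick a color and execute all nodes of that color whose parents have been executed. Let $\len(D)$ be the number of steps needed to execute every node. A DAG with two layers encodes any system of constraints, so that $\len(D)$ determines how many of them can be satisfied (Lemma~\ref{lem:encode}). For Unique Games this gives a small but constant gap.

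\subsubsection{Technical Ingredient 2: Products}
Substituting a copy of $D'$ for each node of $D$ multiplies the two lengths (Lemma~\ref{lem:product}). A constant number of substitutions therefore turns the small gap into any constant we want.

\subsubsection{Technical Ingredient 3: Supply Paths}
Suppose $D$ has $m$ nodes. We give every color $m$ paths of $m$ nodes, and we replace every node of $D$ with a path that first waits for $m$ rounds and then reads the ends of the paths of its color. Whether those ends are stored or recomputed, each of the $m$ paths must hold a pebble for $m$ rounds before it is read. Executing a node thus costs $m^2$, and nodes of one color can share this cost by running together. The resulting graph has cumulative cost between $m^2\len(D)$ and $6m^2\len(D)$ (Lemma~\ref{lem:pebble}). One observation about words (Lemma~\ref{lem:thin}) gives the lower bound both here and for products.

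\section{Related Work}
\paragraph*{Pebbling.}
Minimizing the peak number of pebbles is \textsf{PSPACE}-complete~\cite{GLT79}. Its one-shot variant is hard to approximate within any constant under the Small Set Expansion hypothesis~\cite{APW11}. For cumulative cost, the closest predecessor of our gadget is the exact \textsf{NP}-hardness reduction of Blocki and Zhou~\cite{BZ18}, where replicated chains are shared by several readers and must be walked repeatedly. We take two further ideas from Alwen, Blocki and Pietrzak~\cite{ABP17}. One is to lower the indegree by stretching a node into a path. The other is that a long path must hold a pebble in many rounds before its end is pebbled, which underlies their lower bound for depth-robust graphs.

\paragraph*{Supersequences and Class Sequencing.}
If $D$ is a disjoint union of paths, then $\len(D)$ is the length of a shortest common supersequence of their color sequences. Jiang and Li~\cite{JL95} ruled out constant factor approximations for that problem by reducing from a covering problem and then amplifying the gap with a product. Versions for general DAGs, in which one step may execute a whole chain of one color, were shown to be inapproximable by Bhatia, Khuller and Naor~\cite{BKN00} and by Tovey~\cite{Tov04}; see also the short proof of Correa, Fiorini and Stier-Moses~\cite{CFS07}. Our first two ingredients follow this line of work, with the conflict graph of Feige et al.~\cite{FGLSS96} as the starting point. We prove them in full but claim no novelty for them. What is new, to our knowledge, is the approximation-preserving link from these problems to cumulative pebbling.

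\paragraph*{Unique Games.}
The conjecture is due to Khot~\cite{Kho02}. A proof of it was recently announced~\cite{OAI26}. Together with~\cite{BLZ20}, that result also yields the first assertion of Corollary~\ref{cor:np}. We do not rely on it.

\section{Preliminaries}
We write $[n]=\{1,\ldots,n\}$. A \emph{constraint system} $\Phi$ consists of $M\ge1$ constraints on a set of variables. Each constraint is given by the variables it involves and a nonempty list of the assignments to them that satisfy it. We call $\Phi$ \emph{$R$-bounded} if no list has more than $R$ entries. We let $\opt(\Phi)$ be the largest number of constraints satisfied by one assignment to all the variables.

\begin{definition}[Unique Games]
A Unique Games instance with $R$ labels is a constraint system whose variables are the vertices of a regular bipartite graph and take values in $[R]$. Each edge $(v,w)$ carries a constraint $x_v=\pi_{v,w}(x_w)$, where $\pi_{v,w}$ is a permutation of $[R]$. In particular, the instance is $R$-bounded.
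\end{definition}

\begin{conjecture}[Unique Games Conjecture~\cite{Kho02}]
For all $\alpha,\beta>0$ with $\alpha+\beta<1$ there is an $R$ such that no polynomial time algorithm, given a Unique Games instance $\Phi$ with $R$ labels and $M$ constraints, distinguishes $\opt(\Phi)\ge(1-\alpha)M$ from $\opt(\Phi)<\beta M$.
\end{conjecture}

\paragraph*{Graph Pebbling.}
A \emph{pebbling} of a DAG $G$ is a sequence $P=(P_0,\ldots,P_t)$ of sets of nodes such that $P_0=\emptyset$, every $x\in P_i\setminus P_{i-1}$ has $\parents(x)\subseteq P_{i-1}$, and every sink lies in some $P_i$. Its cost is $\cc(P)=\sum_i|P_i|$, and $\cc(G)$ is the least cost of a pebbling of $G$.

\paragraph*{Schedules.}
A \emph{colored DAG} $D=(V,E,\chi)$ is a nonempty DAG with a map $\chi$ from $V$ onto a set $\Sigma$ of colors. A \emph{schedule} for $D$ is a word $z=z_1\cdots z_q$ over $\Sigma$ together with a map $f:V\to[q]$ such that
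\[
z_{f(v)}=\chi(v)\ \text{ for all }v\in V,\qquad f(u)<f(v)\ \text{ for all }(u,v)\in E.
\]
The map $f$ need not be injective. We let $\len(D)$ be the least length $q$ of a schedule. An interval of integers \emph{precedes} another if all its elements are smaller than all elements of the other.

\begin{lemma}[Thinning]\label{lem:thin}
Let $D=(V,E,\chi)$ be a colored DAG, $z$ a word over its colors, and $K\ge1$ an integer. Suppose that each $v\in V$ is assigned an interval $I_v$ of positions of $z$ such that
\begin{enumerate}
\item the letter $\chi(v)$ occurs at least $K$ times in $I_v$, and
\item $I_u$ precedes $I_v$ whenever $(u,v)\in E$.
\end{enumerate}
Then $|z|\ge K\cdot\len(D)$.
\end{lemma}
\begin{proof}
For each color, keep every $K$-th occurrence of it in $z$ and erase the others. At most $|z|/K$ letters remain. The interval $I_v$ contains $K$ successive occurrences of $\chi(v)$, so one of them is kept, and we map $v$ to it. By the second condition, this makes the remaining word a schedule for $D$.
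\end{proof}

\section{Reduction}
In this section we turn a constraint system with a small gap into a colored DAG with a large gap.

\subsection{Encoding the Constraints}

\begin{mdframed}
\begin{center}Transformation $\Encode(\Phi)$\end{center}
\noindent\underline{Input}: A constraint system $\Phi$.
\begin{enumerate}
\item Create one color for each pair consisting of a constraint and an assignment on its list. Two colors \emph{conflict} if they give different values to some variable.
\item For each color $a$, create two nodes $a^-$ and $a^+$ of color $a$.
\item For each two conflicting colors $a,b$, add the edges $(a^-,b^+)$ and $(b^-,a^+)$.
\end{enumerate}
\noindent\underline{Output}: The resulting colored DAG.
\end{mdframed}

\begin{lemma}\label{lem:encode}
If $\Encode(\Phi)$ has $n$ colors, then $\len(\Encode(\Phi))=2n-\opt(\Phi)$.
\end{lemma}
\begin{proof}
A conflict-free set of colors has at most one color per constraint, and it extends to an assignment that satisfies all of those constraints. Conversely, an assignment selects one color for each constraint it satisfies, and these do not conflict. So the largest conflict-free set has size $\opt(\Phi)$.

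Let the word $y$ list such a set, and let the word $x$ list the other colors. Then $xyx$ has length $2n-\opt(\Phi)$. Map $a^-$ to the first occurrence of $a$ and $a^+$ to the last. For each edge $(a^-,b^+)$, at least one of $a,b$ is in $x$. If $a$ is, then $a^-$ lands in the first copy of $x$ and $b^+$ lands after that copy. If $b$ is, then $b^+$ lands in the second copy and $a^-$ lands before that copy. Hence we have a schedule.

In any schedule, every color occurs. Two conflicting colors cannot both occur just once, since each would have to come before the other. So at most $\opt(\Phi)$ colors occur just once, and the length is at least $2n-\opt(\Phi)$.
\end{proof}

\subsection{Amplifying the Gap}

\begin{definition}[Product]
Let $D=(V,E,\chi)$ and $D'=(V',E',\chi')$ be colored DAGs. The colored DAG $D\otimes D'$ has node set $V\times V'$, and $(v,v')$ has color $(\chi(v),\chi'(v'))$. There is an edge from $(u,u')$ to $(v,v')$ if $(u,v)\in E$, or if $u=v$ and $(u',v')\in E'$. We set $D^{1}=D$ and $D^{r+1}=D\otimes D^{r}$.
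\end{definition}

\begin{lemma}\label{lem:product}
$\len(D\otimes D')=\len(D)\cdot\len(D')$.
\end{lemma}
\begin{proof}
Take shortest schedules $(z,f)$ for $D$ and $(z',f')$ for $D'$. Order the pairs of positions $(p,p')$ lexicographically, write the letter $(z_p,z'_{p'})$ at $(p,p')$, and map $(v,v')$ to $(f(v),f'(v'))$. This is a schedule for $D\otimes D'$ of length $\len(D)\cdot\len(D')$.

Conversely, let $(w,g)$ be any schedule for $D\otimes D'$. For $v\in V$, let $I_v$ be the smallest interval containing $g(\{v\}\times V')$. If $(u,v)\in E$, then all edges from $\{u\}\times V'$ to $\{v\}\times V'$ are present, so $I_u$ precedes $I_v$. Consider the letters in $I_v$ with first coordinate $\chi(v)$. Their second coordinates form a schedule for $D'$, so there are at least $\len(D')$ of them. Lemma~\ref{lem:thin}, applied to the word of first coordinates of $w$ with $K=\len(D')$, gives $|w|\ge\len(D)\cdot\len(D')$.
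\end{proof}

\begin{corollary}\label{cor:gap}
Fix an integer $R\ge1$ and rationals $0<\sigma<\kappa\le1$, and put $\rho=1+\frac{\kappa-\sigma}{2R}$. Given an $R$-bounded system $\Phi$ with $M$ constraints and an integer $r\ge1$, we can compute in time $|\Phi|^{O(r)}$ a colored DAG $D$ with at most $(2RM)^r$ nodes and a number $B\ge1$ such that:
\begin{itemize}
\item (Completeness) if $\opt(\Phi)\ge\kappa M$, then $\len(D)\le B$;
\item (Soundness) if $\opt(\Phi)\le\sigma M$, then $\len(D)\ge\rho^rB$.
\end{itemize}
\end{corollary}
\begin{proof}
The graph $\Encode(\Phi)$ has $n$ colors and $2n$ nodes, where $M\le n\le RM$. Let $A=2n-\kappa M$, so that $1\le A\le2RM$. By Lemma~\ref{lem:encode}, $\len(\Encode(\Phi))$ is at most $A$ in the first case, and at least $A+(\kappa-\sigma)M\ge\rho A$ in the second. Take $D=\Encode(\Phi)^r$ and $B=A^r$, and apply Lemma~\ref{lem:product}.
\end{proof}

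\section{Putting the Pieces Together}
It remains to express $\len(D)$ as a pebbling cost.

\begin{mdframed}
\begin{center}Transformation $\Supply(D)$\end{center}
\noindent\underline{Input}: A colored DAG $D=(V,E,\chi)$ with $m$ nodes.
\begin{enumerate}
\item For each color $a$, create $m$ disjoint \emph{supply paths} $Q_{a,1},\ldots,Q_{a,m}$, each with $m$ nodes.
\item For each $v\in V$, create a path $v_1\to v_2\to\cdots\to v_{3m}$.
\item For each $v\in V$, number its parents in $D$. If $u$ is parent number $i$, add the edge $(u_{3m},v_i)$. Note that $i<m$.
\item For each $v\in V$ and $i\in[m]$, add an edge from the last node of $Q_{\chi(v),i}$ to $v_{2m+i}$.
\end{enumerate}
\noindent\underline{Output}: The resulting (uncolored) DAG.
\end{mdframed}

The first third of the path of $v$ reads the parents of $v$, the second third waits, and the last third reads the supply paths. So $\Supply(D)$ has indegree at most $2$. There are at most $m$ colors, so it has at most $m^3+3m^2$ nodes. All of its sinks have the form $v_{3m}$. We prove the next lemma at the end of this section.

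\begin{lemma}\label{lem:pebble}
Every colored DAG $D$ with $m$ nodes satisfies
\[
m^2\cdot\len(D)\ \le\ \cc(\Supply(D))\ \le\ 6m^2\cdot\len(D).
\]
\end{lemma}

\begin{theorem}\label{thm:main}
For every constant $c>1$, given a DAG $G$ of indegree at most $2$ and a number $T>0$, it is Unique Games hard to distinguish $\cc(G)\le T$ from $\cc(G)>cT$.
\end{theorem}
\begin{proof}
Let $R$ be the number of labels that the Unique Games Conjecture provides for $\alpha=\beta=1/3$. Put $\kappa=2/3$ and $\sigma=1/3$, so that $\rho=1+\frac1{6R}$, and fix a constant $r$ with $\rho^r>6c$. Given a Unique Games instance $\Phi$ with $M$ constraints, compute $D$ and $B$ as in Corollary~\ref{cor:gap}, and let $m$ be the number of nodes of $D$. Output
\[
G=\Supply(D),\qquad T=6m^2B.
\]
This takes polynomial time. By Lemma~\ref{lem:pebble}, if $\opt(\Phi)\ge2M/3$ then $\cc(G)\le T$, and if $\opt(\Phi)<M/3$ then
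\[
\cc(G)\ge m^2\rho^rB=\frac{\rho^r}{6}\,T>cT.\qedhere
\]
\end{proof}

\begin{mdframed}
\begin{center}Pebbling Strategy for $\Supply(D)$\end{center}
Take a shortest schedule $(z,f)$ for $D$. Play $\len(D)$ phases of $3m$ rounds each. In round $j\in[3m]$ of phase $p$, the pebbled nodes are exactly:
\begin{enumerate}
\item node number $\min\{j,m\}$ of each of the $m$ supply paths of color $z_p$;
\item the nodes $v_j$ with $f(v)=p$;
\item the nodes $v_{3m}$ with $f(v)<p$.
\end{enumerate}
\end{mdframed}

\begin{proof}[Proof of Lemma~\ref{lem:pebble}]
\emph{Upper bound.} We check that the strategy above is legal. Pebbles of the first kind start on sources and advance one edge at a time. Pebbles of the third kind are never new. A node $v_j$ with $f(v)=p$ has three possible types of parent, and each is pebbled in the previous round:
\begin{itemize}
\item The node $v_{j-1}$, if $j>1$, is pebbled in round $j-1$ of phase $p$.
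\item A parent $u_{3m}$ has $(u,v)\in E$, so $f(u)<p$. It has been pebbled since the last round of phase $f(u)$.
\item The end of a supply path is a parent only if $j>2m$. Its color is $\chi(v)=z_p$, so it has been pebbled since round $m$ of phase $p$.
\end{itemize}
Every $v_{3m}$, and hence every sink, is pebbled in the final round. Each round uses $m$ pebbles on supply paths and at most one more for each $v\in V$. The cost is therefore at most $2m\cdot3m\cdot\len(D)$.

\medskip
\emph{Lower bound.} Let $P$ be any pebbling of $\Supply(D)$. Every node is a sink or an ancestor of one, so every node $x$ is pebbled in some first round $\tau(x)$, and $\tau$ increases strictly along edges. For $v\in V$, define the window of rounds
\[
W_v=\{\tau(v_m),\ldots,\tau(v_{3m})-1\}.
\]
If $(u,v)\in E$, then $u_{3m}$ is an ancestor of $v_m$, so $W_u$ precedes $W_v$.

Fix $v\in V$ and $i\in[m]$, and let $t=\tau(v_{2m+i})$. Since $\tau(v_m)+m\le t\le\tau(v_{3m})$, the $m$ rounds $t-m,\ldots,t-1$ lie in $W_v$. We claim that $Q_{\chi(v),i}$ holds a pebble in each of them. Its node number $m$ is a parent of $v_{2m+i}$, so it is pebbled in round $t-1$. Whenever node number $j\ge2$ is pebbled, node $j$ or node $j-1$ was pebbled one round earlier. By induction on $h\in[m]$, some node with number at least $m+1-h$ is pebbled in round $t-h$, which proves the claim. Summing over $i$, the supply paths of color $\chi(v)$ contribute at least $m^2$ to the cost of the rounds in $W_v$.

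Now form a word $z$ as follows. Go through the rounds in order, and in each round write the letter $a$ once for every pebble on a supply path of color $a$. Then $|z|\le\cc(P)$. Let $I_v$ be the interval of positions written during $W_v$. The letter $\chi(v)$ occurs at least $m^2$ times in $I_v$, and $I_u$ precedes $I_v$ for every $(u,v)\in E$. Lemma~\ref{lem:thin} gives $\cc(P)\ge|z|\ge m^2\cdot\len(D)$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} also holds for graphs with a single sink. Before applying $\Supply$, add to $D$ a node of a new color that is a child of every other node. This increases $\len(D)$ by exactly $1$, so the gap in Corollary~\ref{cor:gap} remains at least $\rho^r/2$.
\end{remark}

\appendix

\section{Useful Theorems}
The following result is used only for Corollary~\ref{cor:np}.

\begin{theorem}[PCP theorem~\cite{AS98,ALMSS98}]\label{thm:pcp}
There are a rational $0<\sigma<1$ and a polynomial time map from SAT instances to CNF formulas, with one to three literals per clause, with the following property. Satisfiable instances are mapped to satisfiable formulas. Unsatisfiable instances are mapped to formulas in which no assignment satisfies more than a $\sigma$ fraction of the clauses.
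\end{theorem}

\section{Missing Proofs}

\begin{proof}[Proof of Corollary~\ref{cor:np}]
Apply Theorem~\ref{thm:pcp} to a SAT instance of size $\nu$, and view the output as an $8$-bounded constraint system. Use Corollary~\ref{cor:gap} with $\kappa=1$, followed by Lemma~\ref{lem:pebble}. In time $\nu^{O(r)}$ we obtain a number $T$ and a DAG $G$ of indegree at most $2$ with $N\le\nu^{O(r)}$ nodes. If the instance is satisfiable then $\cc(G)\le T$, and otherwise $\cc(G)\ge(\rho^r/6)\,T$, where $\rho>1$ is an absolute constant. Taking $r$ to be a large constant proves the first assertion.

For the second, take $r=\lceil(\log\nu)^{1/\eps}\rceil$. Then $\log N=O(r\log\nu)=O(r^{1+\eps})$, so
\[
(\log N)^{1-\eps}=O\big(r^{1-\eps^2}\big)=o(r).
\]
Hence $\rho^r/6>2^{(\log N)^{1-\eps}}$ for all large $\nu$. A polynomial time algorithm with this approximation factor would therefore decide SAT in time $\nu^{O(r)}=2^{\mathrm{polylog}(\nu)}$.
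\end{proof}

\end{document}
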